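\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

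\title{Witten and Verlinde formulas for Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of Witten's volume formula and of the Verlinde formula for
moduli spaces of flat connections whose structure group is a basic classical Lie
supergroup with compact semisimple even part. The surface has any genus and at
least two punctures with generic holonomy, and the Verlinde formula is proven at
all sufficiently large levels along a ray. Only typical weights contribute. The
proof extends the Euler class of the bundle of odd directions across the walls
where the holonomy fixes an odd vector, and then localises to abelian
connections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Witten \cite{WitQua} expressed the symplectic volume of the moduli space of flat
connections on a Riemann surface, with compact structure group, as a sum over
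irreducible representations weighted by a negative power of their dimension.
Verlinde \cite{VerFus} had found a finite version of this sum, which gives the
dimension of the geometric quantisation of the moduli space. Both formulas now
have several proofs, for example \cite{AMWDui,BLaSym}, and they extend to
formulas for intersection pairings \cite{JKiInt,MeiWit,WitTwo} and for indices
in $K$-theory \cite{TWoInd}.

When the structure group is a Lie supergroup, neither sum makes sense as it
stands. Apart from the series $OSp(1|2l)$, representations are not completely
reducible, the Haar volume is zero, and the typical irreducible representations
have superdimension zero. The problem of quantising these moduli spaces arises in
supergroup Chern--Simons theory \cite{MWiBra,RSaQua}. Mikhaylov
\cite[Section 5]{MikAna} quantised the theories that are essentially Gaussian,
such as $U(1|1)$, and pointed out that the Hamiltonian picture is not understood
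in general. The torus is studied in \cite{MPiSup}. On the algebraic side,
Verlinde formulas are known for state spaces built from quantum
$\mathfrak{gl}(1|1)$ and $\osp(1|2)$ \cite{CHRYNon,GYoThr}. Volumes have been
calculated for classical homogeneous supermanifolds \cite{VorVol} and for moduli
spaces of super hyperbolic surfaces \cite{NorEnu,SWiJTG}. In this paper we
calculate the volume and the geometric quantisation of the moduli space for
\[
\osp(p|2l)\ \ (p\neq2),\qquad D(2,1;\alpha),\qquad F(4),\qquad G(3),\qquad
\mathfrak{psl}(l|l).
\]
These are the basic classical Lie superalgebras $\fg=\fg_0\oplus\fg_1$ with
$\fg_1\neq0$ and $\fg_0$ semisimple.

Let $K$ be the compact simply connected group with $\fk_\bc=\fg_0$ and put
$V=\fg_1$. We use only that \emph{$V$ is a self-dual representation of $K$ with no
zero weight}, and the theorems below hold for every such pair $(K,V)$. Fix a
maximal torus $T=\ft/\Lambda$ with Weyl group $W$. A weight $\gamma\in\Lambda^*$
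defines the representation $\bc_\gamma$, with character
$e^\gamma(\exp\zeta)=e^{2\pi\ii\gamma(\zeta)}$. Let $R_0$ be the set of positive
roots. List the weights of $V$, with multiplicity, as $\pm\beta$ for
$\beta\in R_1$. Define
\[
\rho_1=\frac12\sum_{\beta\in R_1}\beta,\qquad
h_1=\sum_{\beta\in R_1}\beta\otimes\beta
\]
and, for $a\in\ft$,
\[
\epsilon(a)=\prod_{\beta\in R_1}(-1)^{\lfloor\beta(a)\rfloor},\qquad
\rho_1^a=\sum_{\beta\in R_1}\big(\lfloor\beta(a)\rfloor+\tfrac12\big)\beta .
\]
We regard a bilinear form on $\ft$ as a map $\ft\to\ft^*$ and take its
determinant in a basis of $\Lambda$. A \emph{level} is a $W$-invariant symmetric
form that is integral and even on $\Lambda$. It need not be definite, since the
invariant form of a superalgebra usually is not.

Let $\Sigma$ be a compact Riemann surface of genus $g$ with distinct points
$p_1,...,p_n$. Throughout the paper
\[ n\geq2,\qquad m:=2g-2+n>0. \]
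Choose $a_1,...,a_n$ in the open fundamental alcove. Let $M$ be the moduli space
of flat $K$-connections on $\Sigma-\{p_1,...,p_n\}$ whose clockwise holonomy
around $p_j$ is conjugate to $\exp a_j$. We assume that the $a_j$ are
\emph{generic}: no $\beta(a_j)$ is an integer, and every such connection has
finite stabiliser. This holds outside finitely many hyperplanes. Then $M$ is a
compact complex orbifold. Integrals over $M$ are orbifold integrals, so they are
divided by the order of the generic stabiliser, which contains the centre of $K$.

The odd directions of the moduli superspace define a holomorphic bundle
\[ E\to M,\qquad E|_{[A]}=H^1(\Sigma,\cv), \]
where $\cv$ is the sheaf of bounded holomorphic sections of the flat bundle
associated to $V$. A nondegenerate invariant form $B$ on $\fk$ defines a
symplectic form $\omega_B$ on $M$. Integration over the odd directions of a
symplectic supermanifold produces an Euler form \cite[Appendix A]{SWiJTG}. As in
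\cite{NorEnu}, we define the super volume by the resulting integral:
\begin{equation}\label{defvol}
\widehat{V}=\int_M\ctop(E)\exp\omega_B .
\end{equation}
The r\^ole of the inverse dimension, and of the inverse quantum dimension, is
played by
\[
q(\zeta)=\frac{\prod_{\beta\in R_1}2\pi\ii\,\beta(\zeta)}
{\prod_{\alpha\in R_0}2\pi\ii\,\alpha(\zeta)},\qquad
\widehat{q}(\zeta)=\frac{\prod_{\beta\in R_1}2\ii\sin\pi\beta(\zeta)}
{\prod_{\alpha\in R_0}2\ii\sin\pi\alpha(\zeta)} .
\]
Put $C=(-1)^{(g-1)(|R_0|+|R_1|)}\prod_{j=1}^n\epsilon(a_j)$.

\begin{theorem}\label{volume}
For any nondegenerate invariant form $B$,
\begin{equation}\label{witten}
\widehat{V}=C\,\det(B)^{g-1}\sum_\zeta q(\zeta)^{2g-2}
\prod_{j=1}^n\sum_{w\in W}q(w\zeta)\,e^{2\pi\ii B(a_j,w\zeta)}
\end{equation}
where $\zeta$ runs over the points of the open positive chamber with
$B\zeta\in\Lambda^*+\rho_1$.
\end{theorem}

The series usually diverges. It is summed by inserting $\chi(\zeta/R)$ and
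letting $R\to\infty$, where $\chi$ is any $W$-invariant test function equal to
$1$ near $0$. The existence of the limit is part of the theorem.

Suppose that $B$ extends to an invariant form on $\fg$. Then $q(\zeta)$ vanishes
exactly when $B\zeta$ is orthogonal to an odd root, so the non-zero terms are
indexed by $\rho$-shifted typical weights. The sum over $W$ is $q(\zeta)$ times
the numerator in Kac's supercharacter formula \cite{KacRep}, and $1/q$ has the
form of the modified dimension of Geer and Patureau-Mirand \cite{GPaInv}.

A level $\kappa$ and weights $\mu_1,...,\mu_n$ define a line bundle on $M$,
\[
\cl=\mathcal{K}_M^{1/2}\otimes D^\kappa\otimes\bigotimes_{j=1}^nL_j(-\mu_j),
\]
built from the half-forms, the determinant bundle and the weight spaces at the
punctures; see Section~\ref{sec:moduli}. The structure sheaf of the complex
moduli superspace has associated graded sheaf $\bigwedge E^\vee$. Accordingly,
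define the state space and its index by
\begin{equation}\label{defQ}
\mathcal{H}^{p,d}=H^d\big(M,\cl\otimes\textstyle\bigwedge^pE^\vee\big),\qquad
\widehat{Q}=\displaystyle\sum_{p,d}(-1)^{p+d}\dim\mathcal{H}^{p,d}.
\end{equation}

\begin{theorem}\label{verlinde}
Let $B$ be a nondegenerate level with $Ba_j\in\Lambda^*$ for all $j$. Fix a level
$B_0$ and weights $\nu_j$. For an integer $k$ put $\kappa=kB+B_0$,
$\mu_j=kBa_j+\nu_j$ and
\[ \bar\kappa=\kappa-h_1,\qquad\bar\mu_j=\mu_j-\rho_1^{a_j}. \]
Then for all sufficiently large $k$,
\begin{equation}\label{verl}
\widehat{Q}=C\,\det(\bar\kappa)^{g-1}\sum_\zeta\widehat{q}(\zeta)^{2g-2}
\prod_{j=1}^n\sum_{w\in W}\widehat{q}(w\zeta)\,e^{2\pi\ii\bar\mu_j(w\zeta)}
\end{equation}
where $\zeta$ runs over the finitely many points of the open fundamental alcove
with $\bar\kappa\zeta\in\Lambda^*+\rho_1$.
\end{theorem}

In all of the orthosymplectic and exceptional cases, the centre of $K$ contains
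an element that acts on $V$ by $-1$. The index is then a dimension.

\begin{corollary}\label{dimension}
Suppose that a central element of $K$ acts on $V$ by $-1$. Then for all
sufficiently large $k$, the dimension of $\bigoplus\mathcal{H}^{p,d}$ is the
absolute value of the right hand side of \eqref{verl}.
\end{corollary}

The closest earlier results are the formulas of Meinrenken \cite{MeiWit} and of
Teleman and Woodward \cite{TWoInd}. They treat classes such as
$\sum t^p\bigwedge^pE^\vee$ as formal series in $t$, using formal deformations of
the points in the Witten and Verlinde sums. The equations for those points
degenerate at the value $t=-1$ that we need. Indeed \eqref{verl} is a sum over a
different set of points, at a different level. Sums of a similar shape are
obtained by path integral methods in the study of twisted indices
\cite{BZaSup}.

Our proof lets the holonomy at $p_1$ move around the whole torus $T$. This
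abelianisation comes from \cite{JKiInt,MeiWit}, see also \cite{LoiNor}, and the
oscillatory integrals we use are those of \cite{MeiRie,VerMul,WitTwo}. The
difficulty is that $E$ jumps on the \emph{odd walls} $\beta(a_1)\in\bz$. We show
that it nevertheless extends across the walls as a \emph{real} bundle. Its
orientation and its spinors have monodromy around $T$, and this monodromy
produces the shifts by $\rho_1$ and $h_1$. Real Euler classes are used for a
related purpose in Teleman's work on Coulomb branches \cite{TelCou}.

\vspace{.3cm}
\emph{Outline:} Section~\ref{sec:moduli} recalls the moduli space and its natural
bundles. Section~\ref{sec:walls} constructs the extension of $E$.
Theorem~\ref{volume} is proven in Section~\ref{sec:volume}.
Theorem~\ref{verlinde} and Corollary~\ref{dimension} are proven in
Section~\ref{sec:verlinde}, which ends with two calculations.

\section{The moduli space of flat connections}\label{sec:moduli}

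In this section we fix conventions for $M$ and for the bundles that appear in
\eqref{defvol} and \eqref{defQ}. Choose disjoint coordinate disks $|z|\leq2$
around the points $p_j$.

\subsection{Framed connections}\label{framed}
Let $X$ be the space of flat connections with the prescribed conjugacy classes at
$p_2,...,p_n$, with arbitrary holonomy at $p_1$, and with a framing at the point
$z=1$ near $p_1$. The group $K$ acts by changing the framing, and
\[ X\cong K^{2g}\times(K/T)^{n-1}. \]
The holonomy at $p_1$ is an equivariant map $\Phi:X\to K$, and
\begin{equation}\label{reduction}
M=\Phi^{-1}(\exp a_1)/T.
\end{equation}
The cokernel of $d\Phi$ at a point is dual to the Lie algebra of its stabiliser,
and the fibres of $\Phi$ are connected \cite{AMMLie}. Hence $\exp a_1$ is a
regular value, and $M$ is connected or empty.

The bundle $TX$ is stably a sum of copies of $\fk$. Since $K$ is simply
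connected, $TX$ and $\fk$ have $K$-equivariant spin structures. Once we orient
$X$, $\fk$ and $\ft$, \eqref{reduction} gives $M$ an orientation and a spin
structure. For $w\in W$, a lift of $w$ to $K$ identifies $M$ with
$\Phi^{-1}(\exp wa_1)/T$. This identification preserves the spin structure. It
multiplies the orientation by $\sgn(w)$, because $K$ preserves the orientations
of $X$ and $\fk$ while $w$ acts on $\ft$ with determinant $\sgn(w)$.

The orbifold $M$ is also the moduli space of stable parabolic $K_\bc$-bundles
\cite{MSeMod,TWoPar}. This gives its complex structure, and we always integrate
over $M$ with the complex orientation. The spin structure defines the square root
$\mathcal{K}_M^{1/2}$ of the canonical bundle.

\subsection{Line bundles}\label{lines}
Consider a connection which is flat near $p_j$ and has a reduction to $T$ there,
with holonomy $\exp\xi$. If $v$ is a multivalued parallel section of weight
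$\gamma$ in an associated bundle, then $z^{\gamma(\xi)}v$ is single valued and
holomorphic, with norm proportional to $|z|^{\gamma(\xi)}$. These frames extend
the holomorphic $K_\bc$-bundle over $p_j$, and we call this the extension with
\emph{exponent} $\xi$. Replacing $\xi$ by $\xi+\ell$, for $\ell\in\Lambda$, is the
Hecke modification by $z^\ell$. A flat unitary line bundle, extended using frames
of norms $|z|^{b_j}$, has degree $-\sum b_j$.

Since $\exp a_j$ is regular, a point of $M$ has a canonical reduction to $T$ near
$p_j$ with holonomy $\exp a_j$. Its fibre at $z=1$ gives a $T$-bundle over $M$,
with associated line bundles $L_j(\gamma)$. The exponents $a_1,...,a_n$ give a
family of $K_\bc$-bundles on $\Sigma$.

Each level $\kappa$ defines a line bundle $D^\kappa$ on the stack of
$K_\bc$-bundles, additively in $\kappa$, which comes from the corresponding
central extension of the loop group \cite{LSoLin,TelBor}. A representation $U$
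with weights $\gamma$ has the level $\kappa_U=\sum\gamma\otimes\gamma$, and
\[ D^{\kappa_U}=\det H^1(\Sigma,U)\otimes\det H^0(\Sigma,U)^{-1}. \]
The forms $\kappa_U$ span the space of invariant forms, so any statement that is
linear in $\kappa$ may be checked on them. With the usual normalisation, the
symplectic form has the class
\begin{equation}\label{omega}
[\omega_B]=c_1(D^B)-\sum_{j=1}^nc_1\big(L_j(Ba_j)\big),
\end{equation}
where $c_1$ is extended linearly to real forms and real weights. It is K\"ahler
when $B$ is positive definite; see \cite{BLaSym}.

\subsection{The odd directions}

\begin{lemma}\label{nosections}
For $x\in X$, the flat bundle associated to $V$ has no non-zero bounded
holomorphic section.
\end{lemma}
\begin{proof}
The squared norm of such a section is bounded and subharmonic, hence constant.
So the section is parallel. The holonomy at $p_2$ fixes no non-zero vector, since
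no $\beta(a_2)$ is an integer.
\end{proof}

This is the one place where $n\geq2$ is needed. The lemma and Riemann--Roch show
that $E$ is a vector bundle of rank $m|R_1|$. By Hodge theory the odd
deformations of a flat connection, given by the cohomology of the local system
$V$, form $E\oplus E^\vee$. The two summands are isotropic for the cup product,
which is why the Euler class in \eqref{defvol} is $\ctop(E)$.

\section{Extension across the odd walls}\label{sec:walls}

In this section the holonomy at $p_1$ varies in a neighbourhood of $T$. We extend
the line bundles of Section~\ref{sec:moduli}, and then the bundle $E$.

\subsection{Periodic bundles}

\subsubsection{}
Write $\fk=\ft\oplus\ft^\perp$. For small $\varrho>0$ define
\[
N=\{x\in X\mid\Phi(x)=\exp(\xi)\exp(\eta),\ \xi\in\ft,\ \eta\in\ft^\perp,\
|\eta|<\varrho\}.
\]
This is a $T$-invariant neighbourhood of the compact set $Y=\Phi^{-1}(T)$. We will
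shrink $\varrho$ finitely many times. The vector $\eta$ is a function on $N$, and
the pairs $(x,\xi)$ form a covering space $\wN\to N$ with group $\Lambda$.

For $x\in N$, modify the connection on the annulus $1\leq|z|\leq2$ around $p_1$ by
multiplying $\eta$ by a cut-off function of $|z|$, so that on $|z|\leq1$ it is
flat with holonomy $\exp\xi$. This gives a smooth $T$-equivariant family of
unitary connections, unchanged over $Y$. Using the exponents $\xi,a_2,...,a_n$ we
obtain a smooth family of holomorphic $K_\bc$-bundles over $\wN$, and hence
equivariant line bundles $D^\kappa$ and $L_j(\gamma)$. The framing gives
$L_1(\gamma)=\bc_\gamma$.

\begin{definition}
A $\bz_2$-graded $T$-equivariant Hermitian bundle $\ca\to\wN$ is
\emph{$\kappa$-periodic} if it is equipped with isomorphisms
$\ell^*\ca\cong\ca\otimes\bc_{\kappa\ell}$, for $\ell\in\Lambda$, which are
compatible with addition in $\Lambda$ up to constant scalars. It is \emph{twisted
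$\kappa$-periodic} if instead these isomorphisms have parity $2\rho_1(\ell)$.
\end{definition}

Constant scalars act trivially on connections. A partition of unity therefore
gives $T$-invariant connections preserved by these isomorphisms, and we use only
such connections.

The bundle $D^\kappa$ is $\kappa$-periodic. The isomorphisms come from lifts of
the loops $z^\ell$ to the central extension. To find the character, take
$\kappa=\kappa_U$. Increasing $\xi$ by $\ell$ removes $\gamma(\ell)$ copies of
$\bc_\gamma$ from $H^0-H^1$ for each weight $\gamma$, so it tensors $D^{\kappa}$
by $\bc_{\kappa\ell}$.

\subsubsection{}
The next lemma says that $\kappa\xi$ behaves like a moment map. Weights are again
extended linearly to real coefficients.

\begin{lemma}\label{weights}
If the vector field of $\zeta\in\ft$ vanishes at $x\in Y$, then $\zeta$ acts on
the fibre of $D^\kappa\otimes\bigotimes_{j\geq2}L_j(-\kappa a_j)$ at $(x,\xi)$ with
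weight $\kappa(\xi,\zeta)$.
\end{lemma}
\begin{proof}
Take $\kappa=\kappa_U$. The element $\zeta$ defines a parallel endomorphism. In
the reduction to $T$ at $p_j$ it is given by some $\zeta_j\in\ft$, with
$\zeta_1=\zeta$. Its eigenbundle $U_c$ of weight $c$ is flat, so
\[
\deg U_c=-\sum_{\gamma(\zeta)=c}\gamma(\xi)
-\sum_{j\geq2}\ \sum_{\gamma(\zeta_j)=c}\gamma(a_j).
\]
Since $\sum_cc\operatorname{rank}U_c=0$, the weight on $D^\kappa$ is
\[
-\sum_cc\deg U_c=\kappa(\xi,\zeta)+\sum_{j\geq2}\kappa(a_j,\zeta_j).
\]
The weight on $L_j(-\kappa a_j)$ is $-\kappa(a_j,\zeta_j)$.
\end{proof}

\subsection{A real extension of the odd bundle}

\subsubsection{}
For $\beta\in R_1$ put $b=\beta(\xi)$, and let $v_{\pm\beta}$ be the holomorphic
frames at $p_1$ from \ref{lines}, of norms $|z|^{\pm b}$. Write $\co$ for the ring
of holomorphic germs at $p_1$. For $c\in\bz$ define
\[ \Gamma_c=z^{-c}\co\,v_\beta\oplus z^{c+1}\co\,v_{-\beta}. \]
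When $c<b<c+1$ these are exactly the bounded germs. Let $Y_\xi\subset\wN$ be the
set of pairs $(x,\xi)$ with $\Phi(x)=\exp\xi$. Over $Y_\xi$ consider the sheaf of
holomorphic sections that are bounded at $p_2,...,p_n$ and whose germ at $p_1$
lies in $\bigoplus_\beta\Gamma_{\lfloor\beta(\xi)\rfloor}$. By
Lemma~\ref{nosections} its first cohomology is a complex vector bundle
$E_\xi\to Y_\xi$. For $\xi\in Wa_1$ this is the pull-back of $E$. We write
$\lambda_{-1}=\sum(-1)^p\bigwedge^p$.

\begin{proposition}\label{extension}
After shrinking $\varrho$, there exist
\begin{enumerate}
\item a real $T$-equivariant bundle $\widehat{E}\to N$, with an orientation of its
pull-back to $\wN$ on which $\ell\in\Lambda$ acts by $(-1)^{2\rho_1(\ell)}$;
\item a twisted $(-h_1)$-periodic bundle $\cs\to\wN$;
\end{enumerate}
such that for every $\xi\in\ft$ their equivariant classes satisfy
\begin{equation}\label{restrict}
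e(\widehat{E})|_{Y_\xi}=\epsilon(\xi)\,\ctop(E_\xi),\qquad
\cs|_{Y_\xi}=\epsilon(\xi)\,e^{\rho_1-\rho_1^\xi}\,\lambda_{-1}E_\xi^\vee .
\end{equation}
\end{proposition}

\begin{proof}
First we claim that, for some $\delta\in(0,\frac14)$ and small $\varrho$, no point
of $N$ admits a non-zero holomorphic section that is bounded at $p_2,...,p_n$ and
is $O(|z|^{-\delta})$ at $p_1$. Take $(x_0,\xi_0)$ with $x_0\in Y$. For $\delta$
small and $\xi$ near $\xi_0$, a germ which is $O(|z|^{-\delta})$ involves only
those monomials $z^iv_{\pm\beta}$ that are bounded at $\xi_0$. These monomials
define a smooth family of holomorphic bundles on $\Sigma$. It has no sections at
$(x_0,\xi_0)$ by Lemma~\ref{nosections}, hence none nearby. The claim follows from
the compactness of $Y$.

The spaces $\Gamma_c$ and $\Gamma_{c-1}$ are obtained from their intersection by
adding the lines spanned by $z^{-c}v_\beta$ and $z^cv_{-\beta}$ respectively. These
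lines have opposite weights, so they are isomorphic as real representations of
$T$, and we can rotate one into the other. Choose a smooth function $\varphi$ equal
to $\pi/2$ on $(-\infty,-\delta/2]$ and to $0$ on $[\delta/2,\infty)$. For
$|b-c|<\delta$ put
\[
\Gamma(b)=(\Gamma_{c-1}\cap\Gamma_c)\oplus
\big\{\cos\varphi(b-c)\,u\,z^{-c}v_\beta+\sin\varphi(b-c)\,\bar u\,z^cv_{-\beta}
\mid u\in\bc\big\},
\]
and otherwise put $\Gamma(b)=\Gamma_{\lfloor b\rfloor}$. This is a smooth family
of $T$-invariant real subspaces, and all of its germs are $O(|z|^{-\delta})$.

Let $\widehat{E}$ be the first cohomology of the sheaf of holomorphic sections
that are bounded at $p_2,...,p_n$ and whose germ at $p_1$ lies in
$\bigoplus_\beta\Gamma(\beta(\xi))$. Replacing $b$ by $b+1$ multiplies
$v_{\pm\beta}$ by $z^{\pm1}$, so this sheaf depends only on $x\in N$. Over a large
ball in $\ft$ choose $i$ so large that $\Gamma^-=z^i\co v_\beta\oplus z^i\co
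v_{-\beta}$ is contained in every $\Gamma(b)$ that occurs, and let $\cv^-$ be the
corresponding holomorphic bundle. By the claim there is an exact sequence
\begin{equation}\label{stable}
0\to\bigoplus_{\beta\in R_1}\Gamma(\beta(\xi))/\Gamma^-\to H^1(\Sigma,\cv^-)
\to\widehat{E}\to0
\end{equation}
whose middle term is a complex vector bundle. Hence $\widehat{E}$ is a smooth real
vector bundle.

Give $\Gamma(b)/\Gamma^-$ its natural complex structure for
$\delta\leq b\leq1-\delta$. Continue this to all $b$ by letting each rotating
plane carry its complex structure with it. Then \eqref{stable} gives
$\widehat{E}$ an equivariant stable complex structure over $\wN$. It does not
depend on $i$, since increasing $i$ adds the same complex lines to the first two
terms. We obtain an orientation and a spin$^c$ structure. Let $\cs$ be the graded
spinor bundle, normalised so that a complex bundle $F$ has spinors
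$\bigwedge F^\vee$.

Each time $b$ increases through a positive integer, a line of weight $-\beta$ is
carried to a line whose natural weight is $\beta$. The opposite happens when $b$
decreases through a non-positive integer. Thus, as a stably complex bundle,
\[
\widehat{E}|_{Y_\xi}=E_\xi+\sum_{\beta\in R_1}\lfloor\beta(\xi)\rfloor
(\bc_\beta-\bc_{-\beta}).
\]
If $\beta(\xi)$ is within $\delta$ of an integer, we first deform the angle to the
appropriate end point; the claim shows that \eqref{stable} stays exact. Replacing
$\bc_{-\beta}$ by $\bc_\beta$ reverses the orientation, and multiplies the spinors
by $(1-e^{-\beta})/(1-e^{\beta})=-e^{-\beta}$. This proves \eqref{restrict}.

Finally, translation of $b$ by $1$ changes the complex structure on
$\Gamma(b)/\Gamma^-$ by conjugation on a single plane. It therefore reverses the
orientation and identifies the translate of $\cs$ with $\cs\otimes\bc_{-\beta}$,
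with a change of parity. Fix one such identification for each $\beta$. Different
$\beta$ concern different summands in \eqref{stable}, so the identifications
commute up to sign. Applying the one for $\beta$ exactly $\beta(\ell)$ times gives
the periodicity in (1) and (2).
\end{proof}

\section{The volume formula}\label{sec:volume}

In this section we prove Theorem~\ref{volume}. We attach an integral over $N$ to
each point of a shifted lattice. The sum of these integrals localises to $M$, while
each individual integral localises to abelian connections.

\subsection{Reduction to the moduli space}

\subsubsection{}
We use equivariant differential forms \cite{BGVHea}, with parameter $\zeta\in\ft$
and differential $d_\zeta$. They are normalised so that $\bc_\gamma$ has first
Chern form $2\pi\ii\gamma(\zeta)$. Let
\[ \Omega(\zeta)=\Omega+2\pi\ii\langle\Psi,\zeta\rangle \]
be a Chern form on $\wN$ for $c_1(D^B)-\sum_{j\geq2}c_1(L_j(Ba_j))$. It satisfies
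$\ell^*\Omega=\Omega$ and $\ell^*\Psi=\Psi+B\ell$. Let $\tau$ be the pull-back by
$\eta$ of a Thom form of $\ft^\perp$ supported in $|\eta|\leq\varrho/2$. When
$B\zeta\in\Lambda^*+\rho_1$, the monodromy of $\exp\Omega(\zeta)$ cancels that of
the Euler form of $\widehat{E}$. For such $\zeta$ define
\[ I(\zeta)=\int_N\tau(\zeta)\,e(\widehat{E})(\zeta)\exp\Omega(\zeta). \]
The integrand is $d_\zeta$-closed with compact support. By Stokes' theorem
$I(\zeta)$ does not depend on the connections or on $\varrho$.

Normalise the measure $d\zeta$ so that $\Lambda$ has covolume one.

\begin{lemma}\label{unfold}
Let $Z\subset N$ be the fixed set of an element of $T$, with preimage
$\widetilde{Z}\subset\wN$, and let $\kappa$ be a nondegenerate symmetric form.
Suppose that $\fa(\zeta)$ is a smooth family of densities on $\widetilde{Z}$,
supported in $|\eta|\leq\varrho/2$ and compactly supported in $\zeta$, with
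\[
\ell^*\fa(\zeta)=(-1)^{2\rho_1(\ell)}e^{2\pi\ii\kappa(\ell,\zeta)}\fa(\zeta).
\]
Then
\[
\frac{1}{|\det\kappa|}\sum_{\kappa\zeta\in\Lambda^*+\rho_1}\int_Z\fa(\zeta)
=\int_{\widetilde{Z}}\int_\ft\fa(\zeta)\,d\zeta .
\]
\end{lemma}
\begin{proof}
Choose a test function $\psi(\xi)$ whose $\Lambda$-translates sum to $1$, and put
$f(\zeta)=\int_{\widetilde{Z}}\psi\,\fa(\zeta)$. This equals $\int_Z\fa(\zeta)$ at
the points of the sum. By Poisson summation the left hand side is
\[
\sum_{\ell\in\Lambda}(-1)^{2\rho_1(\ell)}\int_\ft
e^{2\pi\ii\kappa(\ell,\zeta)}f(\zeta)d\zeta
=\sum_{\ell\in\Lambda}\int_{\widetilde{Z}}\psi\cdot\ell^*\!\int_\ft\fa(\zeta)d\zeta.
\]
The inner integrals are Fourier transforms of test functions, so they decay
rapidly in $\ell$. The sum therefore unfolds to the right hand side.
\end{proof}

\subsubsection{}\label{normal}
Fix $a=wa_1$ for some $w\in W$, and let $P=\{\xi=a\}\subset\wN$. The map $\Phi$ is
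a proper submersion over a neighbourhood of $\exp a$. So for small $r$ and
$\varrho$, the set $|\xi-a|<2r$ is equivariantly the product of $P$ with a ball,
compatibly with $\eta$, and $T$ acts on it with finite stabilisers. The moduli
space $M$ is the transverse zero set of $\eta$ in $P/T$. Let $\vartheta$ be a
connection form on $P\to P/T$.

\begin{lemma}\label{moment}
After shrinking $\varrho$, we can choose $\Omega(\zeta)$ so that
$|B^{-1}\Psi-\xi|\leq r/2$ on $\wN$, and so that on $|\xi-a|<r$
\begin{equation}\label{normalform}
\Omega(\zeta)-2\pi\ii B(a,\zeta)=\Omega_0\pm dB(\xi-a,\vartheta)
+2\pi\ii B(\xi-a,\zeta).
\end{equation}
Here $\Omega_0$ is a closed form on $P/T$ whose restriction to $M$ represents
$[\omega_B]$, and the sign depends only on the convention for $d_\zeta$.
\end{lemma}
\begin{proof}
We may add to $\Omega(\zeta)$ the $d_\zeta$ of any invariant $1$-form on $N$. This
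changes $\Psi$ by the contraction of the form with the generating vector fields.
By Lemma~\ref{weights}, at $x\in Y$ the function $\Psi-B\xi$ annihilates the Lie
algebra of the stabiliser. So it can be cancelled along the orbit of $x$, and
hence made small nearby. A partition of unity on the compact set $Y$ gives the
inequality.

On $|\xi-a|<2r$ the left hand side of \eqref{normalform} is equivariantly
cohomologous to a form $\Omega_0$ on $P/T$, because the action is locally free. Its
class on $M$ is \eqref{omega}. The last two terms of \eqref{normalform} together
are $d_\zeta$-exact, so the two sides differ by $d_\zeta$ of an invariant
$1$-form. Multiply this form by a cut-off function of $\xi$ and use it to correct
$\Omega(\zeta)$. The new $\Psi$ is a convex combination of the old one and $B\xi$,
so the inequality persists.
\end{proof}

On $|\xi-a|<r$ we take all other connections, including the one defining $\tau$,
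to be pulled back from $P/T$. Their characteristic forms are then independent of
$\zeta$ there.

\begin{proposition}\label{sumI}
There is a sign $\sigma$, independent of $V$, $B$ and $w$, such that for any test
function $\chi$ equal to $1$ near $0$,
\[
\lim_{R\to\infty}\frac{1}{\det B}\sum_{B\zeta\in\Lambda^*+\rho_1}
\chi(\zeta/R)\,I(\zeta)\,e^{-2\pi\ii B(wa_1,\zeta)}
=\sigma\sgn(w)\,\epsilon(wa_1)\,\widehat{V}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{unfold}, the expression under the limit is $\sgn(\det B)$ times
\[
\int_{\wN}\int_\ft\chi(\zeta/R)\,e^{2\pi\ii\langle\Psi-Ba,\zeta\rangle}\,
\tau(\zeta)\,e(\widehat{E})(\zeta)\,e^\Omega\,d\zeta .
\]
The form $\tau\,e(\widehat{E})e^\Omega$ is polynomial in $\zeta$ and is
$\Lambda$-invariant up to sign. On $|\xi-a|\geq r$ we have
$|B^{-1}\Psi-a|\geq|\xi-a|/2$. Integration by parts in $\zeta$ shows that this
region contributes $O(R^{-\infty})$.

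On $|\xi-a|<r$ use \eqref{normalform}. The integral over $\zeta$ tends to
$|\det B|^{-1}$ times the delta function at $\xi=a$. Only the term
$B(d\xi,\vartheta)$ of $\Omega$ contains $d\xi$. The top degree part of its
exponential is, up to a fixed sign, $\det B$ times the volume forms of $\ft$ and of
the orbits. The signs of $\det B$ cancel, and the limit is
\[ \pm\int_{P/T}\tau\,e(\widehat{E})\,e^{\Omega_0}. \]
The Thom form reduces this to an integral over $\Phi^{-1}(\exp a)/T$, with the
orientation of \ref{framed}. Since $M$ is connected, that orientation is
$\sgn(w)$ times a fixed sign times the complex one. Now apply \eqref{restrict}.
\end{proof}

\subsection{Abelian connections}

\subsubsection{}\label{abelian}
The fixed set $X^T$ is contained in $Y$. It has one component $F\cong T^{2g}$ for
each $(w_2,...,w_n)\in W^{n-1}$, consisting of the flat $T$-connections with
holonomy $\exp(w_ja_j)$ at $p_j$. Put
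\[ a_j'=w_ja_j\quad(j\geq2),\qquad a_1'=-\sum_{j\geq2}a_j', \]
and lift $F$ to $\wN$ by $\xi=a_1'$. Then $F$ parametrises $T_\bc$-bundles of
degree zero, trivialised at $p_1$, so $F=\operatorname{Jac}(\Sigma)\otimes\Lambda$.
A symmetric form $\kappa$ on $\ft$ defines a class $\theta_\kappa\in H^2(F)$. It is
linear in $\kappa$, and $\theta_{\gamma\otimes\gamma}$ is the pull-back of the
theta class by $\gamma$. We have
\[ \int_F\exp\theta_\kappa=\det(\kappa)^g. \]

The index bundle of a normalised Poincar\'e bundle of degree $d$ has Chern
character $d+1-g-\theta$. Hence $D^\kappa|_F$ has class $\theta_\kappa$ and weight
zero. The bundle $L_j(\gamma)|_F$ is topologically trivial, with weight
$w_j\gamma$. The bundle $E_\xi|_F$ is a sum of bundles $E_{\pm\beta}$ of weights
$\pm\beta$, with
\begin{equation}\label{chE}
\ch E_\beta=d_\beta+\theta_{\beta\otimes\beta},\qquad
\ch E_{-\beta}=m-d_\beta+\theta_{\beta\otimes\beta}.
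\end{equation}
By the degree formula in \ref{lines},
\[
d_\beta=g-1+\sum_{j=1}^n\big(\beta(a_j')-\lfloor\beta(a_j')\rfloor\big)
=g-1-\sum_{j=1}^n\lfloor\beta(a_j')\rfloor .
\]

Define a character $\sgn'$ of $W$ by $q(w\zeta)=\sgn'(w)q(\zeta)$. The function
$\widehat{q}$ transforms in the same way. Suppose that no $\beta(a)$ is an
integer. Then $(-1)^{\lfloor\beta(a)\rfloor}\beta$ and
$(\lfloor\beta(a)\rfloor+\frac12)\beta$ are unchanged by $\beta\mapsto-\beta$, and
therefore
\begin{equation}\label{equiv}
\sgn(w)\,\epsilon(wa)=\sgn'(w)\,\epsilon(a),\qquad\rho_1^{wa}=w\rho_1^a .
\end{equation}

\begin{proposition}\label{fixedI}
There is a sign $\sigma'$, independent of $V$ and $B$, such that whenever
$B\zeta\in\Lambda^*+\rho_1$ and no root vanishes on $\zeta$,
\[
I(-\zeta)=\sigma'(-1)^{(g-1)|R_1|}\det(B)^g\,q(\zeta)^{2g-1}
\prod_{j=2}^n\epsilon(a_j)\sum_{w\in W}q(w\zeta)e^{2\pi\ii B(a_j,w\zeta)}.
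\]
\end{proposition}
\begin{proof}
The vector field of $\zeta$ vanishes exactly on $X^T$. We apply the localisation
formula \cite[Chapter 7]{BGVHea} and evaluate all classes at $-\zeta$.

Put $y=2\pi\ii\beta(\zeta)$ and $\theta=\theta_{\beta\otimes\beta}$. By
\eqref{chE} the Chern roots of $E_{\pm\beta}$ have sum $\theta$ and vanishing
higher power sums. So
\[
\ctop(E_\beta\oplus E_{-\beta})=(-y)^{d_\beta}e^{-\theta/y}\cdot
y^{m-d_\beta}e^{\theta/y}=(-1)^{d_\beta}y^m
\]
for $y\neq0$, and by continuity the outer equality holds for all $y$. In
\eqref{restrict} the sign $\epsilon(\xi)$ cancels the contribution of $a_1'$ to
$d_\beta$, which leaves
\[
e(\widehat{E})|_F=(-1)^{(g-1)|R_1|}\prod_{j\geq2}\epsilon(w_ja_j)
\prod_{\beta\in R_1}\big(2\pi\ii\beta(\zeta)\big)^m .
\]
The normal bundle of $F$ is the sum of $2g$ copies of $\ft^\perp$ and the tangent
spaces of $K/T$ at the points $w_j$. The form $\tau$ restricts to the Euler class
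of $\ft^\perp$. Together they contribute
\[
\sigma'\prod_{j\geq2}\sgn(w_j)\prod_{\alpha\in R_0}\big(2\pi\ii\alpha(\zeta)\big)^{-m}.
\]
Finally, $\exp\Omega(-\zeta)$ integrates over $F$ to
$\det(B)^g\prod_{j\geq2}e^{2\pi\ii B(w_ja_j,\zeta)}$. Multiply these three
expressions, use \eqref{equiv}, and sum over the $w_j$.
\end{proof}

\subsubsection{}
The remaining values of $\zeta$ disappear when we average over the Weyl group.

\begin{lemma}\label{singular}
Let $\kappa$ be a $W$-invariant symmetric form, let
$\kappa\zeta\in\Lambda^*+\rho_1$, and let $\alpha$ be a root. The sum
$\sum_w\sgn'(w)e^{2\pi\ii(w\lambda)(\zeta)}$ vanishes in each of the following
cases:
\begin{enumerate}
\item $\alpha(\zeta)=0$ and $\lambda\in\ft^*$ is arbitrary;
\item $\alpha(\zeta)\in\bz$, $\kappa$ is integral and $\lambda\in\Lambda^*+\rho_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=2\rho_1(\alpha^\vee)$. We first show that $\sgn'(s_\alpha)=-(-1)^p$. Neither
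side depends on the choice of $R_1$. We may therefore assume that the weights in
$R_1$ which are not proportional to $\alpha$ are permuted by $s_\alpha$. They then
contribute to neither side. The weights proportional to $\alpha$ span a
representation of the root subgroup $SU(2)$ with no zero weight. So each of them is
odd on $\alpha^\vee$, and contributes $-1$ to both sides.

Put $c=\alpha(\zeta)$, so that $s_\alpha\zeta=\zeta-c\alpha^\vee$. The coset
$\Lambda^*+\rho_1$ is $W$-invariant. Hence in either case the substitution
$w\mapsto s_\alpha w$ multiplies the sum by $-(-1)^{p(c+1)}$. Now
\[
\tfrac12c\,\kappa(\alpha^\vee,\alpha^\vee)=\kappa(\zeta,\alpha^\vee)\in\tfrac12p+\bz .
\]
In case (1) this forces $p$ to be even. In case (2) it shows that $c$ is odd
whenever $p$ is odd. The factor is therefore $-1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{volume}}]
Replace $\zeta$ by $-\zeta$ in Proposition~\ref{sumI}, multiply by $\sgn'(w)$, and
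average over $W$. By \eqref{equiv} the right hand side becomes
$\sigma\epsilon(a_1)\widehat{V}$. On the left, Lemma~\ref{singular} removes the
points $\zeta$ on which a root vanishes, and Proposition~\ref{fixedI} evaluates
the others. The resulting summand is $W$-invariant, so the factor $1/|W|$
restricts the sum to the positive chamber. This proves \eqref{witten} up to a sign
that is independent of $V$ and $B$.

If $M$ is empty both sides vanish. Otherwise we find the sign by taking $V=0$ and
$B$ positive definite. Then $\widehat{V}>0$. By Weyl's character and dimension
formulas, the right hand side of \eqref{witten} is a positive multiple of
\[
\sum_U(\dim U)^{-m}\prod_{j=1}^n\operatorname{tr}_U(\exp a_j),
\]
summed over the irreducible representations of $K$. By Schur orthogonality this is
the density at $\exp a_1$ of the push-forward under $\Phi$ of the invariant
probability measure on $K^{2g}\times(K/T)^{n-1}$. It is positive, because
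$\exp a_1$ is a regular value in the image. So the sign is $+1$.
\end{proof}

\section{The Verlinde formula}\label{sec:verlinde}

In this section we repeat the argument in $K$-theory. It gives \eqref{verl} with
an error $O(k^{-\infty})$, and an arithmetic argument then shows that the error is
zero.

\subsection{Fixed point integrals}

\subsubsection{}\label{facts}
For a graded equivariant bundle $\ca$ on a spin $T$-manifold and $s\in T$, let
$\widehat{A}_s\ch_s(\ca)$ denote the Atiyah--Segal--Singer integrand of the twisted
Dirac operator on the fixed set of $s$. We use two standard facts.

(i) This integrand has an equivariant extension $\widehat{A}_s\ch_s(\ca)(\zeta')$,
defined and smooth for $\zeta'$ in a neighbourhood of $0$ that does not depend on
$\ca$. Localising it at the zeros of $\zeta'$ gives the integrand for
$s\exp\zeta'$. See \cite[Chapters 7--8]{BGVHea} and \cite{VerMul}.

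(ii) If $T$ acts on $P$ with finite stabilisers, then the index of a compactly
supported class on $P/T$ is the sum over $s\in T$ of the integrals of its
integrands over $P^s/T$. This is Kawasaki's theorem \cite{KawInd}.

\subsubsection{}
Let $\mathcal{B}$ be the pull-back by $\eta$ of the spin Thom class of
$\ft^\perp$, graded so that the leading term of its Chern character is $\tau$.
Represent it by the spinors of $\ft^\perp$, with connections on the even and odd
parts that are matched by Clifford multiplication where $|\eta|\geq\varrho/2$. Its
Chern character forms then have compact support in $N$. The bundle
\[
\ca=\mathcal{B}\otimes\cs\otimes D^\kappa\otimes\bigotimes_{j\geq2}L_j(-\mu_j)
\]
is twisted $\bar\kappa$-periodic. So for $\bar\kappa\zeta\in\Lambda^*+\rho_1$ and
$s=\exp\zeta$ its integrand descends to $N^s$, and we define
\[ J(\zeta)=e^{-2\pi\ii\rho_1(\zeta)}\int_{N^s}\widehat{A}_s\ch_s(\ca). \]
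We take $k$ large enough that $\det\bar\kappa$ is non-zero, with the sign of
$\det B$.

\begin{proposition}\label{sumJ}
With the sign $\sigma$ of Proposition~\ref{sumI},
\[
\frac{1}{\det\bar\kappa}\sum_{\zeta}J(\zeta)\,e^{-2\pi\ii(w\bar\mu_1)(\zeta)}
=\sigma\sgn(w)\,\epsilon(wa_1)\,\widehat{Q}+O(k^{-\infty})
\]
where the sum is over $\zeta\in\bar\kappa^{-1}(\Lambda^*+\rho_1)/\Lambda$.
\end{proposition}
\begin{proof}
Put $a=wa_1$. Since $\rho_1+w\bar\mu_1$ is a weight, the summand is the fixed point
integral of the equivariant bundle
\[
\ca\otimes\bc_{-\rho_1-w\bar\mu_1}=L^k\otimes\ca_0,\qquad
L=D^B\otimes\bc_{-Ba}\otimes\bigotimes_{j\geq2}L_j(-Ba_j),
\]
where $\ca_0$ is independent of $k$ and is twisted $(B_0-h_1)$-periodic. Give $L$
the connection of Lemma~\ref{moment}, and choose the other connections as in
\ref{normal}.

Cover $T$ by finitely many of the neighbourhoods in \ref{facts}(i). Include among
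their centres $s$ the finitely many elements that fix a point of $P$. Choose a
subordinate partition of unity $\chi_s$ with $\chi_s=1$ near $s$. Apply
\ref{facts}(i) on $N^s$, and then Lemma~\ref{unfold}. The left hand side becomes
\begin{equation}\label{bouquet}
\sgn(\det B)\sum_s\int_{\wN^s}\int_\ft\chi_s(s\exp\zeta')\,
\widehat{A}_s\ch_s(L^k\otimes\ca_0)(\zeta')\,d\zeta' .
\end{equation}

On $|\xi-a|\geq r$, extract from the integrand the factor
$e^{2\pi\ii\langle\Psi_k,\zeta'\rangle}$, where
\[ \Psi_k=k(\Psi-Ba)+(B_0-h_1)(\xi-a). \]
What remains is $\Lambda$-invariant up to constants of modulus one, and each of its
$\zeta'$-derivatives is $O(k^{\dim N})$. By Lemma~\ref{moment}, for large $k$ the
norm of $\Psi_k$ is at least a constant times $k|\xi-a|$. Integration by parts
shows that this region contributes $O(k^{-\infty})$.

On $|\xi-a|<r$ the integrand depends on $\zeta'$ only through
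$\chi_s\,e^{2\pi\ii kB(\xi-a,\zeta')}$. The integral over $\zeta'$ is therefore
$\widehat{\chi}_s(kB(\xi-a))$, where $\widehat{\chi}_s$ is a Schwartz function with
integral $1$ and vanishing higher moments. By \eqref{normalform} the rest of the
integrand is polynomial in $\xi-a$. Hence, up to $O(k^{-\infty})$, integration over
$\xi$ evaluates it at $\xi=a$. The Jacobian $|\det kB|$ cancels, up to sign, against
the exponential of $kB(d\xi,\vartheta)$, exactly as in Proposition~\ref{sumI}.

By \ref{facts}(ii), \eqref{bouquet} is then, up to the same fixed sign and
$O(k^{-\infty})$, the index of $L^k\otimes\ca_0$ on $P/T$. The factor $\mathcal{B}$
reduces this to the index of a twisted Dirac operator on $M$. By \eqref{restrict}
and \eqref{equiv} the twisting class is
\[
\epsilon(a)\,D^\kappa\otimes\bigotimes_{j=1}^nL_j(-\mu_j)\otimes\lambda_{-1}E^\vee .
\]
For the complex orientation its index is $\epsilon(a)\widehat{Q}$. The
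orientations are compared as before.
\end{proof}

\begin{proposition}\label{fixedJ}
If $\bar\kappa\zeta\in\Lambda^*+\rho_1$ and no root is integral on $\zeta$, then
with the sign $\sigma'$ of Proposition~\ref{fixedI},
\[
J(-\zeta)=\sigma'(-1)^{(g-1)|R_1|}\det(\bar\kappa)^g\,\widehat{q}(\zeta)^{2g-1}
\prod_{j=2}^n\epsilon(a_j)\sum_{w\in W}\widehat{q}(w\zeta)e^{2\pi\ii\bar\mu_j(w\zeta)}.
\]
\end{proposition}
\begin{proof}
The centraliser of $\exp\zeta$ is $T$, because $K$ is simply connected. So the
fixed set is $X^T$. Use the notation of Proposition~\ref{fixedI}. By \eqref{chE},
the Chern character of $\lambda_{-1}(E_\beta\oplus E_{-\beta})^\vee$ at
$\exp(-\zeta)$ is
\begin{multline*}
(1-e^{y})^{d_\beta}(1-e^{-y})^{m-d_\beta}
\exp\Big(\frac{\theta e^{y}}{1-e^{y}}+\frac{\theta e^{-y}}{1-e^{-y}}\Big)\\
=(-1)^{d_\beta}(e^{y/2}-e^{-y/2})^m\,e^{(d_\beta-m/2)y}\,e^{-\theta},
\end{multline*}
and by continuity the second expression is valid for all $y$. We have
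\[ d_\beta-\frac m2=-\sum_{j=1}^n\Big(\lfloor\beta(a_j')\rfloor+\frac12\Big). \]
In $e^{-\rho_1}\cs$ the contribution of $a_1'$ cancels, by \eqref{restrict}. So
this class contributes
\[
(-1)^{(g-1)|R_1|}\,e^{-\theta_{h_1}}
\prod_{\beta\in R_1}\big(2\ii\sin\pi\beta(\zeta)\big)^m
\prod_{j\geq2}\epsilon(w_ja_j)\,e^{-2\pi\ii(w_j\rho_1^{a_j})(\zeta)}.
\]
The line bundles contribute
$e^{\theta_\kappa}\prod_{j\geq2}e^{2\pi\ii(w_j\mu_j)(\zeta)}$. The normal bundle
and $\mathcal{B}$ contribute as in Proposition~\ref{fixedI}, with
$2\ii\sin\pi\alpha(\zeta)$ in place of $2\pi\ii\alpha(\zeta)$. The sign is the
same, because the spin structures are $T$-equivariant and the two expressions agree
to leading order at $\zeta=0$. Now integrate $\exp\theta_{\bar\kappa}$ over $F$ and
sum over the $w_j$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[{\bf Proof of Theorem~\ref{verlinde}}]
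Replace $\zeta$ by $-\zeta$ in Proposition~\ref{sumJ}, multiply by $\sgn'(w)$, and
average over $W$. Lemma~\ref{singular} removes the points on which a root is
integral, and Proposition~\ref{fixedJ} evaluates the others. The open alcove is a
fundamental domain for the free action of $W$ on the regular elements of $T$. The
sign $\sigma\sigma'$ was determined in the proof of Theorem~\ref{volume}. Hence
the right hand side $S$ of \eqref{verl} satisfies
\[ S=\widehat{Q}+O(k^{-\infty}). \]

Let $\Delta=4|\det\bar\kappa|$, which grows polynomially in $k$. Write
$2\ii\sin\pi t=e^{\pi\ii t}-e^{-\pi\ii t}$. Every exponential in $S$ is then a
$\Delta$-th root of unity. For $u$ prime to $\Delta$, the Galois automorphism that
raises these roots to the power $u$ takes the summand at $\zeta$ to the summand at
$u\zeta$. Since $u$ is odd, multiplication by $u$ permutes the $W$-orbits of
regular points in $\bar\kappa^{-1}(\Lambda^*+\rho_1)/\Lambda$. So $S$ is rational.

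If $\upsilon\neq1$ is a $\Delta$-th root of unity, then $\Delta/(1-\upsilon)$ is an
algebraic integer. Therefore $\Delta^{m|R_0|+1}(S-\widehat{Q})$ is an integer. It
tends to zero, so it vanishes for large $k$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{dimension}}]
Group the simple factors of $K$ according to the sign of $B$. This gives
$M=M_+\times M_-$. By \eqref{omega}, $\cl$ is a fixed line bundle times
$L_+^k\boxtimes L_-^{-k}$, where $L_\pm$ is ample on $M_\pm$. For large $k$,
relative Serre vanishing for the projection to $M_-$ gives $\mathcal{H}^{p,d}=0$
when $d>\dim M_-$. Serre duality and the projection to $M_+$ give
$\mathcal{H}^{p,d}=0$ when $d<\dim M_-$.

The central element stabilises every point of $M$. It acts on $\cl$ by a constant
scalar and on $\bigwedge^pE^\vee$ by $(-1)^p$. An orbifold bundle on which it acts
by a scalar other than $1$ has no cohomology, so only one parity of $p$ occurs.
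All non-zero terms of \eqref{defQ} thus have the same sign.
\end{proof}

\subsection{Calculations}

\subsubsection{}
For $\osp(1|2)$ we have $K=SU(2)$ and $V=\bc^2$. Identify $\Lambda$ and
$\Lambda^*$ with $\bz$, so that $\beta=1$, $\alpha=2$ and $h_1=1$. Write
$\kappa=2(l+2)$ and $\mu_j=i_j+1$, which absorbs the usual shifts due to the
half-forms. Then $\bar\kappa=2l+3$, and \eqref{verl} becomes
\[
\widehat{Q}=(2l+3)^{g-1}\sum_{c=0}^{l}(2\cos t_c)^{2-2g}
\prod_{j=1}^n\frac{\cos(2i_j+1)t_c}{\cos t_c},\qquad
t_c=\frac{\pi(2c+1)}{2(2l+3)}.
\]
The factors in the product are the supercharacters of $\osp(1|2)$. Here $q$ is
constant, so the series \eqref{witten} is a sum of delta functions supported at
non-generic holonomies. The super volume is zero in every genus.

\subsubsection{}
For $\osp(1|4)$ we have $K=Sp(4)$ and $V=\bc^4$. Take $B=\kappa_V$ and
$(g,n)=(0,3)$. Then $M$ is a surface and $E$ has rank two. Let $a_j=(x,y)$ for all
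$j$, and put $s=x+y$, $d=x-y$, with $0<d\ll s\ll1$. In the variables
$u=\lambda_1+\lambda_2$ and $v=\lambda_1-\lambda_2$, where $\lambda=B\zeta$,
formula \eqref{witten} gives
\[
\widehat{V}=\frac{4}{\pi^2}\sum_{\substack{u>0\text{ odd}\\ v>0\text{ even}}}
\frac{(\sin\pi us\,\sin\pi vd+\sin\pi ud\,\sin\pi vs)^3}{uv}.
\]
For small $t_1,t_2,t_3>0$, consider the sum of $u^{-1}\prod_j\sin\pi ut_j$ over
either the odd or the even positive integers. It equals $\pi/8$ if the $t_j$
satisfy the strict triangle inequalities, and $0$ if one of them exceeds the sum of
the other two. So
\[ \widehat{V}=\frac{4}{\pi^2}\cdot2\Big(\frac{\pi}{8}\Big)^2=\frac18 . \]

This can be checked directly. For these weights the underlying bundle is trivial,
and stability makes the three Lagrangian planes of the flags pairwise transverse.
Their stabiliser is $O(2,\bc)$. Hence $M=(\bp^1)^3/\!/O(2,\bc)$, and $E$ is
associated to the standard representation. On the double cover
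$(\bp^1)^3/\!/\bc^*$ we have $E=L\oplus L^{-1}$ and $\int c_1(L)^2=-\frac14$. So
$\int_Mc_2(E)=\frac18$.

\section{Conclusion}

We have shown that the Witten and Verlinde formulas hold for supergroups with
semisimple even part, once three changes are made. The dimension of a
representation is replaced by the ratio of even and odd root products. The weight
lattice is shifted by $\rho_1$. In the Verlinde formula the level is also shifted
by $h_1$. The two shifts are the monodromy of the orientation and of the spinors of
the odd directions as one holonomy goes around the maximal torus.

The proof does not cover surfaces with fewer than two punctures, where
Lemma~\ref{nosections} fails, nor non-generic holonomies or small levels. It also
leaves aside supergroups whose even part has a central torus, for which generic
holonomies give an empty moduli space. It would be interesting to know whether
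atypical weights contribute in these cases, and to identify the state spaces
\eqref{defQ} with those obtained from quantum supergroups.

\end{document}
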